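\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[linesnumbered,boxruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}
\setlist{itemsep=2pt,topsep=4pt,parsep=0pt}
\setlist[enumerate]{label=(\arabic*)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\Hit}{\mathsf{Hit}}
\newcommand{\Eval}{\mathsf{Evaluate}}
\newcommand{\cL}{\mathcal{L}}

\title{Near-Optimal Deterministic Algorithms and Oracles\\ for Multiple Source Replacement Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an unweighted graph with $n$ vertices, $m$ edges, and $\sigma$ sources.
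The \emph{multiple source replacement paths} (MSRP) problem asks for the distance from every source to every vertex after the failure of any one edge.
Harada and Izumi (2026) solved it on directed graphs by a Monte Carlo algorithm in $\Ot(m\sqrt{\sigma n}+\sigma n^2)$ time.
They asked whether the randomness can be removed, and whether the term $\sigma n^2$ can be avoided by building an oracle in place of the explicit output.

We answer both questions.
First, we solve directed MSRP \emph{deterministically} in $\Ot(m\sqrt{\sigma n}+\sigma n^2)$ time.
Second, for undirected graphs, we deterministically build in $\Ot(m\sqrt{\sigma n})$ time an exact oracle with size $\Ot(\sqrt{\sigma}\,n^{3/2})$ and query time $\Ot(1)$.
Third, we show that directed graphs admit no such combinatorial construction unless the combinatorial Boolean matrix multiplication conjecture fails.
Under this conjecture, for every $\sigma$ and every $m\ge n^{1+\Omega(1)}$, the best combinatorial construction time of an oracle with polylogarithmic query time is thus determined up to $n^{o(1)}$ factors.
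It is $m\sqrt{\sigma n}$ for undirected graphs and $\min\{mn,\ m\sqrt{\sigma n}+\sigma n^2\}$ for directed graphs.

The directed algorithm uses one low-diameter decomposition, shared by all sources, to reduce the choice of landmarks to two rounds.
The undirected oracle rests on the fact that, up to $2$-edge cuts, only $O(\sqrt{\sigma n})$ edges can cause a large finite increase in distance.
\end{abstract}

\section{Introduction}
\subsection{Background and Our Results}

The \emph{replacement paths} (RP) problem asks how the distance between two given vertices changes when one edge is removed.
On unweighted directed graphs with $n$ vertices and $m$ edges, Roditty and Zwick~\cite{RZ12} solved it in $\Ot(m\sqrt n)$ time.\footnote{$\Ot(\cdot)$ hides factors polylogarithmic in $n$. As usual, an algorithm is called \emph{combinatorial} if it does not use fast matrix multiplication.}
Its single source version (SSRP), in which every vertex is a terminal, takes $\Ot(m\sqrt n+n^2)$ time~\cite{CC19,CM20}.
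These algorithms sample vertices in order to hit long paths, and they were later derandomized~\cite{ACC19,BCFS21,BCCFS22}.
We study the following generalization, due to Gupta, Jain, and Modi~\cite{GJM20}.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
\textbf{Multiple Source Replacement Paths Problem (MSRP)}

\textbf{Input:} An unweighted graph $G=(V,E)$ and sources $S\subseteq V$, where $|S|=\sigma$.

\textbf{Output:} $\dist_{G\setminus e}(s,t)$ for all $s\in S$, all $t\in V$, and all edges $e$ of a fixed shortest $s$--$t$ path.
\end{minipage}}
\end{center}

The output can have $\Theta(\sigma n^2)$ entries.
A \emph{multiple source distance sensitivity oracle} (DSO) represents it implicitly: it is a data structure that returns $\dist_{G\setminus e}(s,t)$ for any query $(s,t,e)\in S\times V\times E$.

MSRP can be solved in $\Ot(m\sqrt{\sigma n}+\sigma n^2)$ time by Monte Carlo algorithms, as shown in~\cite{GJM20} for undirected graphs and by Harada and Izumi~\cite{HI26} for directed graphs.
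The latter paper ends with two questions.
The first is whether this bound can be attained deterministically.
To our knowledge, the best deterministic bound, even for undirected graphs, has been $\Ot(m\min\{\sigma\sqrt n,n\}+\sigma n^2)$.
It follows from $\sigma$ runs of the SSRP algorithm of~\cite{BCCFS22} or from the all-pairs DSO of Bernstein and Karger~\cite{BK09}.
We answer this question affirmatively.

\begin{theorem}\label{thm:directed}
MSRP on unweighted directed graphs can be solved by a deterministic combinatorial algorithm in $\Ot(m\sqrt{\sigma n}+\sigma n^2)$ time.
\end{theorem}

The same bound follows for vertex failures by splitting each vertex into an edge.

The second question is whether a multiple source DSO can be built in $\Ot(m\sqrt{\sigma n})$ time.
For undirected graphs, Gupta and Singh~\cite{GS18} showed that size $\Ot(\sqrt\sigma\,n^{3/2})$ suffices for query time $\Ot(1)$, and Dey and Gupta~\cite{DG22} obtained the desired construction time for $\sigma=1$.
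For general $\sigma$, the best construction time for query time $\Ot(1)$ has been $\Ot(\min\{\sigma m\sqrt n,\ mn,\ m\sqrt{\sigma n}+\sigma n^2\})$, even with randomization and unrestricted size~\cite{DG22,BK09,GJM20}.
We obtain the desired time for all $\sigma$.

\begin{theorem}\label{thm:undirected}
For unweighted undirected graphs, a multiple source DSO with size $\Ot(\sqrt\sigma\,n^{3/2})$ and query time $\Ot(1)$ can be built by a deterministic combinatorial algorithm in $\Ot(m\sqrt{\sigma n})$ time.
In particular, undirected MSRP can be solved deterministically in $\Ot(m\sqrt{\sigma n}+N_{\mathrm{out}})$ time, where $N_{\mathrm{out}}$ is the actual number of output entries.
\end{theorem}

For example, if $m=O(n)$ and $\sigma=\sqrt n$, the construction time drops from $\Ot(n^2)$ to $\Ot(n^{7/4})$.

One would like Theorem~\ref{thm:undirected} to hold for directed graphs, which would imply Theorem~\ref{thm:directed}.
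We rule this out under the \emph{combinatorial BMM conjecture}, which says that no combinatorial algorithm, even a randomized one, multiplies two $n\times n$ Boolean matrices in $O(n^{3-\varepsilon})$ time for a constant $\varepsilon>0$.

\begin{theorem}\label{thm:lower}
Fix constants $0\le\nu\le1$, $0<\mu\le1$, and $\varepsilon>0$, and let $\sigma=\lceil n^\nu\rceil$ and $m=\lceil n^{1+\mu}\rceil$.
Consider combinatorial multiple source DSOs with query time $O(n^{\mu-\varepsilon})$ for unweighted graphs with $O(n)$ vertices, $O(m)$ edges, and at most $\sigma$ sources.
Under the combinatorial BMM conjecture, no such DSO has construction time $O(\tau/n^{\varepsilon})$, where
\[
\tau=\begin{cases}
\min\{mn,\ m\sqrt{\sigma n}+\sigma n^2\}&\text{for directed graphs, even acyclic ones,}\\
m\sqrt{\sigma n}&\text{for undirected graphs.}
\end{cases}
\]
\end{theorem}

The term $m\sqrt{\sigma n}$ here is essentially the lower bound of~\cite{GJM20}.
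The new part is that directed graphs need $\min\{mn,\sigma n^2\}$ time although no output has to be written.
Theorem~\ref{thm:undirected} matches the undirected bound.
The directed bound is matched by the faster of Theorem~\ref{thm:directed}, with its output stored in a table, and the $\Ot(mn)$-time construction of~\cite{BK09}.
Table~\ref{tab:results} compares these results with earlier ones.

\begin{table}[t]
\centering
\caption{Combinatorial construction times of DSOs with query time $\Ot(1)$ on unweighted graphs. Lower bounds are conditional, assume $m\ge n^{1+\Omega(1)}$, and omit $n^{o(1)}$ factors.}\label{tab:results}
\smallskip
\small
\begin{tabular}{cccll}
\toprule
Sources&Direction&Det./Rand.&Upper Bound&Lower Bound (Thm.~\ref{thm:lower})\\
\midrule
$1$&undir.&det.&$\Ot(m\sqrt n)$ \cite{DG22}&\\
$\sigma$&undir.&rand.&$\Ot(m\sqrt{\sigma n}+\sigma n^2)$ \cite{GJM20}&\\
$\sigma$&undir.&det.&$\Ot(m\sqrt{\sigma n})$ [Thm.~\ref{thm:undirected}]&$m\sqrt{\sigma n}$\\
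\midrule
$1$&dir.&det.&$\Ot(m\sqrt n+n^2)$ \cite{BCCFS22}&\\
$n$&dir.&det.&$\Ot(mn)$ \cite{BK09}&\\
$\sigma$&dir.&rand.&$\Ot(m\sqrt{\sigma n}+\sigma n^2)$ \cite{HI26}&\\
$\sigma$&dir.&det.&$\Ot(m\sqrt{\sigma n}+\sigma n^2)$ [Thm.~\ref{thm:directed}]&$\min\{mn,\ m\sqrt{\sigma n}+\sigma n^2\}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}

\paragraph{Derandomization.}
Alon, Chechik, and Cohen~\cite{ACC19} derandomized RP by greedily hitting a small family of paths.
Bil\`o et al.~\cite{BCCFS22} developed a hierarchical version of this method and applied it to directed SSRP.
Recently, Harada and Terao~\cite{HT26} solved directed RP deterministically in $O(m\sqrt n)$ time, using every $\lceil\sqrt n\rceil$-th BFS layer as the hitting set.
These hitting sets depend on the source.
For MSRP, the saving over $\sigma$ separate runs comes from sharing one set among all sources.

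\paragraph{Compact representations.}
Parter and Peleg~\cite{PP13} showed that $\Theta(\sqrt\sigma\,n^{3/2})$ edges are necessary and sufficient for a subgraph that preserves all distances from $\sigma$ sources in an undirected unweighted graph under one edge failure.
Bil\`o et al.~\cite{BCGLPP18} gave an oracle of about this size with query time $\Ot(\sqrt{\sigma n})$, which was reduced to $\Ot(1)$ in~\cite{GS18}.
The oracles of~\cite{GS18,BCFS21,DG22} rely on bounding the number of relevant replacement paths that end at a given terminal.
We instead bound the number of relevant failures in the whole graph.

\subsection{Technical Outline}

\paragraph{Outline of Algorithm \textsf{HI}.}
We write \textsf{HI} for the algorithm of~\cite{HI26}.
Let $h\approx\sqrt{n/\sigma}$, and fix a source $s$ and a failed edge $e=(u,v)$.
If $t$ is within distance $O(h)$ of $v$, then \textsf{HI} expresses $\dist_{G\setminus e}(s,t)$ through the values of the in-neighbors of $t$.
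If $\dist(v,t)\approx\Delta$ is larger, it uses the values of $\Ot(n/\Delta)$ random \emph{landmarks}, one of which is likely to lie on the last $\Delta$ edges of a replacement path.
One run of Dijkstra's algorithm per source solves all these recurrences.

The obstacle to derandomization is that the paths to be hit are not known in advance.
One could compute an initial piece of each path, hit these pieces, continue from the new landmarks, and repeat.
However, a replacement path in a directed graph can leave and re-enter the neighborhood of $e$ polynomially many times, and each return may require a new round.

\paragraph{Our idea for directed graphs.}
We first remove a set $Z$ of $\Ot(n/h)$ vertices so that any two vertices in a strongly connected component of $G-Z$ are within distance $2h$ in $G$.
Between two visits to $Z$, a replacement path follows the topological order of these components.
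It therefore has a part before the component of $v$, a part inside it, and a part after it.
The middle part is close to $v$ and needs no landmarks.
The other two parts are unaffected by the failure, so they can be taken from BFS trees rooted in $Z$, which we can hit in advance.
This handles any number of returns.
Only the last part of the whole path is left, since it need not end in $Z$.
A first run of \textsf{HI} reveals how this part begins, and a second run then gives all the answers.

\paragraph{Our idea for undirected graphs.}
We classify queries by how much the failure increases the distance.
For each $j$, the edges that increase a distance from $s$ by more than $j$ can be stored in a forest similar to a dominator tree.
These forests handle increases of at most $h$.
An edge that causes a larger increase lies on no cycle of length at most $h$.
A girth argument shows that there are $O(\sqrt{\sigma n})$ representative edges such that every other such edge is a bridge or forms a $2$-edge cut with a representative.
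It remains to handle failures of the representatives.
For this we adapt the DSO of Bernstein and Karger so that it costs $\Ot(m)$ per source and per edge that is allowed to fail.

\section{Preliminaries}

\subsection{Notation}

The graph $G$ is simple and unweighted.
It has no isolated vertices, so $n=O(m)$.
It is directed unless stated otherwise.
We write $\dist(x,y)$ for the distance in $G$ and $d_e(x,y)$ for $\dist_{G\setminus e}(x,y)$.
For a path $R$, we write $|R|$ for its number of edges and $R[x,y]$ for its subpath from $x$ to $y$.
The symbol $\circ$ denotes concatenation.
Logarithms are binary, and sizes are measured in $O(\log n)$-bit words.
We set
\[
K=\sqrt{\sigma n},\qquad h=3\bigl\lceil\sqrt{n/\sigma}\,\log n\bigr\rceil,\qquad \eta=\frac{3\log n}{h}.
\]
Then $\sigma\le K\le n$, $\sigma h=\Ot(K)$, and $\eta n\le K$.
Since $\eta\le1$, we have $1+\eta\ge2^\eta$, and hence
\begin{equation}\label{eq:growth}
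(1+\eta)^{h/3}\ge n.
\end{equation}

Number the vertices, and let $\pi(x,y)$ be the lexicographically smallest shortest $x$--$y$ path.
Every subpath of such a path is again of this form.
Hence the paths $\pi(x,\cdot)$ form an out-tree $T_x$, and the paths $\pi(\cdot,y)$ form an in-tree.
Both take $O(m)$ time to compute.
The out-tree is found by BFS with sorted adjacency lists, and in the in-tree each vertex points to its smallest out-neighbor that is closer to $y$.

\subsection{Hitting Sets and Low-Diameter Decomposition}

We use two known tools and include their short proofs.
A \emph{vertical path} in a rooted forest is a sequence of consecutive nodes of a root-to-leaf path.
Hitting such paths greedily goes back to King~\cite{Kin99}.

\begin{lemma}\label{lem:hit}
Consider a rooted forest with $N=n^{O(1)}$ nodes, labeled by elements of a set $U$ so that no label repeats on a root-to-leaf path.
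For any integer $g\ge1$, we can compute deterministically in $\Ot(N+|U|)$ time a set of $O(|U|\log n/g)$ labels that meets every vertical path with $g$ nodes.
\end{lemma}

\begin{proof}
If $g<3$, take $U$.
Otherwise let $q=\lfloor g/3\rfloor$.
Select every node whose depth is a positive multiple of $q$ and whose subtree has at least $q$ levels.
The top $q$ levels of these subtrees are disjoint, so at most $N/q$ nodes are selected.
For each selected node, list its label and those of its $q-1$ nearest ancestors.
A vertical path with $3q$ nodes has a selected node in its middle third, and so contains a whole list.
Now repeatedly choose a label that occurs in the most lists not yet met.
Each choice meets at least a $q/|U|$ fraction of them, so $O(|U|\log n/q)$ choices suffice.
The lists have total length at most $N$, and a priority queue gives the time bound.
\end{proof}

For a family $\mathcal T$ of rooted trees or paths in $G$, let $\Hit(\mathcal T)$ be the set given by Lemma~\ref{lem:hit} with $U=V$ and $g=h$.
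It has $O(K)$ vertices.
The next lemma uses the standard method of removing thin BFS layers; see~\cite{CHILP16,BPW19}.

\begin{lemma}\label{lem:ldd}
We can compute deterministically in $\Ot(mK)$ time a set $Z\supseteq S$ of $\Ot(K)$ vertices such that $\dist(x,y)\le2h$ whenever $x$ and $y$ lie in the same strongly connected component of $G-Z$.
\end{lemma}

\begin{proof}
Start with $Z=S$.
In each round, compute the strongly connected components of $G-Z$, and inside each of them run a forward and a backward BFS from one vertex.
If all these searches have depth at most $h$, stop.

Otherwise, let $Y_0,Y_1,\dots$ be the layers of a search of depth greater than $h$.
Let $a_i$ and $b_i$ count the vertices in the layers before and after $Y_i$, respectively.
Some $i\in\{1,\dots,h\}$ satisfies $|Y_i|\le\eta\min\{a_i,b_i\}$.
If not, one of the inequalities $a_{i+1}>(1+\eta)a_i$ and $b_{i-1}>(1+\eta)b_i$ would hold for at least $h/2$ of these indices, which contradicts~\eqref{eq:growth} as $a_1,b_h\ge1$.
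Add this $Y_i$ to $Z$, and charge $\eta$ to each vertex on its smaller side.

No new component meets both sides, so the component of a charged vertex shrinks by at least half.
Thus $|Z|\le\sigma+\eta n\log n=\Ot(K)$.
There are at most $|Z|+1$ rounds, each taking $O(m)$ time.
\end{proof}

\subsection{States and Anchored Paths}

Fix a source $s$.
Following~\cite{HI26}, a \emph{state} is a pair $(t,e)$ with $e=(u,v)\in\pi(s,t)$.
Let $\Delta_k=10\cdot2^kh$ for $k\ge0$.
The state is \emph{near} if $\dist(v,t)<\Delta_0$, and \emph{$k$-far} if $\Delta_k\le\dist(v,t)<\Delta_{k+1}$.

Once $s$ and $e=(u,v)$ are fixed, a \emph{replacement path to $t$} means any shortest $s$--$t$ path in $G\setminus e$, whether or not $(t,e)$ is a state.
The following condition takes the place of random sampling.

\begin{definition}[anchored path]
Let $S\subseteq X\subseteq V$, and let $R$ be a replacement path.
An \emph{anchor} of a vertex $x$ of $R$ is a vertex $r\in X$ that lies strictly before $x$ on $R$ and satisfies $e\notin\pi(r,x)$.
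We call $R$ \emph{$X$-anchored} if every vertex $x\ne s$ of $R$ with $\dist(v,x)\ge5h$ has an anchor.
\end{definition}

An $X$-anchored path remains anchored if we take a prefix or enlarge $X$.
We use two more facts.

\begin{lemma}\label{lem:anchor}
\begin{enumerate}
\item If $x$ is reachable from $r$ and $\dist(r,x)\le\dist(v,x)$, then $e\notin\pi(r,x)$.
\item If $R$ is $X$-anchored and $r$ is an anchor of $x$, then $|R[r,x]|=\dist(r,x)$, and $R[s,r]\circ\pi(r,x)$ is an $X$-anchored replacement path.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\pi(r,x)$ contained $e$, then $\dist(v,x)<\dist(r,x)$, which proves~(1).
In~(2), $R[r,x]$ and $\pi(r,x)$ are both shortest paths in $G\setminus e$, and $r$ is an anchor of every later vertex of $\pi(r,x)$.
\end{proof}

\section{Our Algorithm for Directed Graphs}

We first show that \textsf{HI}, with suitably chosen landmarks, finds the length of every anchored path.
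We then construct a small set $X$ for which anchored replacement paths always exist.

\paragraph{The Construction of Auxiliary Graphs.}
The procedure $\Eval(X)$ receives a set $X\supseteq S$.
For each $k$ with $\Delta_k<n$, it uses Lemma~\ref{lem:hit} to find a set $\cL_k$ of $O(n\log n/\Delta_k)$ landmarks that meets every vertical path with $\Delta_k/2$ vertices in the trees $T_r$, $r\in X$.
It then computes $T_y$ for every landmark $y$.

The rest is the construction of~\cite{HI26}, with its base vertices merged into the super source.
For a source $s$, define the \emph{predecessors} of a state $(t,e)$ to be
\begin{itemize}
\item the vertices $y$ with $(y,t)\in E\setminus\{e\}$, if the state is near, and
\item the vertices $y\in\cL_k\setminus\{t\}$ with $\dist(y,t)\le\Delta_k$, if it is $k$-far.
\end{itemize}
The graph $H_s$ has a super source $z_s$ and a vertex $q_{t,e}$ for each state.
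Each predecessor $y$ of $(t,e)$ contributes one edge into $q_{t,e}$.
If $(y,e)$ is a state, this edge leaves $q_{y,e}$ and has weight $\dist(y,t)$.
Otherwise it leaves $z_s$ and has weight $\dist(s,y)+\dist(y,t)$, and it is omitted if this weight is infinite.
The procedure runs Dijkstra's algorithm and returns $\dist_{H_s}(z_s,q_{t,e})$ for every source and state.

\begin{lemma}\label{lem:eval}
If $|X|=\Ot(K)$, then $\Eval(X)$ takes $\Ot(mK+\sigma n^2)$ time.
Every finite value returned for $s$ and $(t,e)$ is the length of an $s$--$t$ walk $W_s(t,e)$ in $G\setminus e$, whose last $h$ vertices can be listed in $O(h)$ time.
If there is an $X$-anchored replacement path to $t$, the returned value is $d_e(s,t)$.
\end{lemma}

\begin{proof}
The landmarks and the trees take $\Ot(mK)$ time.
For fixed $s$ and $t$, there are at most $\Delta_0$ near states and at most $\Delta_k$ states that are $k$-far.
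An ancestor test in $T_s$ decides whether $(y,e)$ is a state.
Hence building and searching $H_s$ takes time $\Ot(m\Delta_0+n^2+n\sum_k\Delta_k|\cL_k|)=\Ot(mh+n^2)$.
Summing over the sources gives the time bound.

For a predecessor $y$ of $(t,e)$, the path $\pi(y,t)$ avoids $e$.
This is clear for near states and follows from Lemma~\ref{lem:anchor}(1) for far states.
To obtain $W_s(t,e)$, expand each edge of a shortest path in $H_s$ into $\pi(y,t)$ or $\pi(s,y)\circ\pi(y,t)$, as appropriate.
Parent pointers list this walk backwards in constant time per vertex.

Let $R$ be an $X$-anchored replacement path to $t$.
We show by induction on $|R|$ that the returned value is at most $|R|$.
It suffices to find a predecessor $y$ that has an $X$-anchored replacement path and satisfies
\begin{equation}\label{eq:pred}
d_e(s,y)+\dist(y,t)\le|R|.
\end{equation}
Indeed, the induction hypothesis applies if $(y,e)$ is a state, and $d_e(s,y)=\dist(s,y)$ if it is not.
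For a near state, take the vertex just before $t$ on $R$.

Suppose that the state is $k$-far, so that $|R|\ge\dist(s,t)>\Delta_k$.
Let $x$ be the vertex $\Delta_k/2$ edges before $t$ on $R$.
By the triangle inequality, $\dist(v,x)\ge\Delta_k/2\ge5h$, so $x$ has an anchor $r$.
If $|R[r,x]|\ge\Delta_k/2$, put $w=x$.
Otherwise put $w=t$; in this case $|R[r,t]|\le\Delta_k\le\dist(v,t)$, so $r$ is an anchor of $t$ by Lemma~\ref{lem:anchor}(1).
In both cases, Lemma~\ref{lem:anchor}(2) shows that $R'=R[s,r]\circ\pi(r,w)$ is an $X$-anchored replacement path and that $|\pi(r,w)|\ge\Delta_k/2$.

One of the $\Delta_k/2$ vertices just before $w$ on $\pi(r,w)$ is a landmark $y\in\cL_k$.
The prefix $R'[s,y]$ is $X$-anchored.
On the replacement path $R'\circ R[w,t]$, the vertex $y$ lies between $1$ and $\Delta_k$ edges before $t$.
Thus $y$ is a predecessor and satisfies~\eqref{eq:pred}.
\end{proof}

\paragraph{Algorithm and Analysis.}
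Let $Z$ be the set of Lemma~\ref{lem:ldd}.
For $r\in V$, let $B_r^{\mathrm{out}}$ and $B_r^{\mathrm{in}}$ be BFS trees from and to $r$, respectively, in the graph $G-(Z\setminus\{r\})$.
Algorithm~\ref{alg:main} builds three sets $X_1\subseteq X_2\subseteq X_3$ and calls $\Eval$ twice.

\begin{algorithm}[ht]
\caption{Deterministic directed MSRP}\label{alg:main}
Compute $Z$ by Lemma~\ref{lem:ldd}\;
$X_1\gets Z\cup\Hit(\{B_z^{\mathrm{out}},B_z^{\mathrm{in}}:z\in Z\})$\;
Run $\Eval(X_1)$\;
$\mathcal W\gets$ the suffixes with $h$ vertices of the walks $W_s(t,e)$, over all sources $s$ and near states $(t,e)$ for which this suffix exists and is a simple path\;
$X_2\gets X_1\cup\Hit(\mathcal W\cup\{T_r:r\in X_1\})$\;
$X_3\gets X_2\cup\Hit(\{B_r^{\mathrm{out}}:r\in X_2\})$\;
\Return the values of $\Eval(X_3)$\;
\end{algorithm}

For the analysis, fix $s\in S$ and $e=(u,v)$, and fix a topological order of the strongly connected components of $G-Z$.
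If $v\notin Z$, let $V^0$ be the component of $v$, and let $V^-$ and $V^+$ be the unions of the earlier and the later components.
If $v\in Z$, let $V^-=V\setminus Z$ and $V^0=V^+=\emptyset$.
In both cases the following hold.
\begin{enumerate}[label=(P\arabic*)]
\item Every path in $G-Z$ consists of vertices of $V^-$, then of $V^0$, then of $V^+$; any part may be empty.
\item We have $v\notin V^-\cup V^+$. If $V^+\ne\emptyset$, then also $v\notin Z$.
\item Every $x\in V^0$ satisfies $\dist(v,x)\le2h$.
\end{enumerate}
A \emph{run} of a path is a maximal sequence of consecutive vertices that all lie in $V^-$ or all lie in $V^+$.
The \emph{final run} is the longest suffix whose vertices all lie in $V^+$; it may be empty.
The next lemma shows that $X_1$ takes care of everything except a long final run.

\begin{lemma}\label{lem:first}
For every replacement path $R$ to $t$, there is a replacement path $R'$ to $t$ with the same final run such that every prefix of $R'$ containing at most $h$ vertices of this final run is $X_1$-anchored.
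\end{lemma}

\begin{proof}
Consider a run of $R$ in $V^-$, with last vertex $x$.
By (P1) and $s\in Z$, it is immediately preceded by a vertex $z\in Z$.
Replace $R[z,x]$ by the $z$--$x$ path of $B_z^{\mathrm{out}}$, which is no longer.
By (P1), all vertices of this path after $z$ lie in $V^-$.
By (P2), none of its edges enters $v$, so it avoids $e$.

Similarly, consider a run in $V^+$ other than the final run, with first vertex $x$.
It is immediately followed by a vertex $z\in Z$.
Replace $R[x,z]$ by the $x$--$z$ path of $B_z^{\mathrm{in}}$, which is no longer.
All vertices of this path before $z$ lie in $V^+$, so it too avoids $e$ by (P2).

Since $R$ is shortest in $G\setminus e$, each replacement preserves the length.
The result $R'$ is therefore a replacement path, and it has the same final run.
Among any $2h$ consecutive vertices of $R'$ outside the final run, there is one in $X_1\cup V^0$.
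Indeed, if they avoid $Z\cup V^0$, then by (P1) the first $h$ lie in $V^-$ or the last $h$ lie in $V^+$.
These $h$ vertices form a vertical path in one of the trees hit by $X_1$.

Now let $x\ne s$ lie on a prefix as in the statement, and suppose $\dist(v,x)\ge5h$.
If fewer than $3h-1$ vertices precede $x$, then $s$ is an anchor by Lemma~\ref{lem:anchor}(1).
Otherwise, at most $h-1$ of the $3h-1$ vertices just before $x$ lie in the final run, so one of the others is a vertex $r\in X_1\cup V^0$.
If $r\in V^0$, then (P3) gives $\dist(v,x)\le2h+(3h-1)<5h$, a contradiction.
Hence $r\in X_1$, and $r$ is an anchor by Lemma~\ref{lem:anchor}(1).
\end{proof}

The first call of $\Eval$ need not find the particular path of Lemma~\ref{lem:first}.
We deal with this by considering a final run of minimum length.

\begin{lemma}\label{lem:second}
Every vertex $t$ with $d_e(s,t)<\infty$ has an $X_3$-anchored replacement path.
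\end{lemma}

\begin{proof}
We use induction on $d_e(s,t)$.
Choose a replacement path $R$ to $t$ whose final run is as short as possible.
We may assume that $R$ has the property of Lemma~\ref{lem:first}.
If the final run has at most $h$ vertices, then $R$ is $X_1$-anchored and we are done.
Otherwise, let $y\ne t$ be the $h$-th vertex of the final run.
The prefix $R[s,y]$ is $X_1$-anchored and has more than $h$ vertices.

We claim that some replacement path $P$ to $y$ has a vertex $r\in X_2$ among its last $h$ vertices.
\begin{itemize}
\item If $(y,e)$ is a near state, let $P$ be the walk $W_s(y,e)$ of the first call.
It is a replacement path by Lemma~\ref{lem:eval}, so its last $h$ vertices form a member of $\mathcal W$.
\item Otherwise, $y$ has an anchor $r_0\in X_1$ on $R$.
For a far state this holds because $R[s,y]$ is anchored, and if $(y,e)$ is not a state we can take $r_0=s$.
Let $P=R[s,r_0]\circ\pi(r_0,y)$, a replacement path by Lemma~\ref{lem:anchor}(2).
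Its last $h$ vertices contain $r_0$ or form a vertical path of $T_{r_0}$.
\end{itemize}
In both cases the claim follows from the definition of $X_2$.

The walk $R^*=P\circ R[y,t]$ is a replacement path to $t$.
By the choice of $R$, its final run is at least as long as that of $R$, and so includes the last $h$ vertices of $P$.
Thus $R^*[r,t]$ lies in $V^+$.
Let $Q$ be the $r$--$t$ path of $B_r^{\mathrm{out}}$.
Then $|Q|\le|R^*[r,t]|$.
By (P1), $Q$ stays in $V^+$, and so it avoids $e$.

Since $d_e(s,r)<d_e(s,t)$, there is an $X_3$-anchored replacement path to $r$.
Appending $Q$ to it gives a replacement path to $t$.
The set $X_3$ contains $r$ and meets any $h$ consecutive vertices of $Q$.
Hence each vertex of $Q$ after $r$ has a vertex of $X_3$ among the $h$ vertices just before it.
By Lemma~\ref{lem:anchor}(1), the whole path is $X_3$-anchored.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:directed}]
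By Lemmas~\ref{lem:eval} and~\ref{lem:second}, Algorithm~\ref{alg:main} returns $d_e(s,t)$ whenever this is finite.
Otherwise $G\setminus e$ has no $s$--$t$ walk, and the algorithm returns $\infty$.

The sets $Z,X_1,X_2,X_3$ have $\Ot(K)$ vertices.
The trees rooted in them therefore take $\Ot(mK)$ time and have $\Ot(nK)$ nodes in total.
There are $O(\sigma nh)$ near states, so $\mathcal W$ is listed in $O(\sigma nh^2)=\Ot(n^2)$ time.
Thus the calls of $\Hit$ take $\Ot(n^2)$ time.
Lemmas~\ref{lem:ldd} and~\ref{lem:eval} bound the remaining steps by $\Ot(mK+\sigma n^2)$.
\end{proof}

\section{Our Oracle for Undirected Graphs}

The oracle has three components.
The first two work on directed graphs, and only the third needs undirectedness.

\subsection{Small Increases in Distance}

The following structure extends dominator trees~\cite{LT79} to walks of bounded length.

\begin{lemma}\label{lem:small}
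For a directed graph and a source $s$, we can build deterministically in $\Ot(mh)$ time a data structure of size $\Ot(nh)$ with the following property.
Given a state $(t,e)$, it decides in $\Ot(1)$ time whether $d_e(s,t)\le\dist(s,t)+h$, and if so returns $d_e(s,t)$.
\end{lemma}

\begin{proof}
Discard the vertices that are unreachable from $s$.
The \emph{excess} of an $s$--$t$ walk is its length minus $\dist(s,t)$.
It equals the sum, over the edges $(x,y)$ of the walk, of
\[
c(x,y)=\dist(s,x)+1-\dist(s,y)\ge0 .
\]
For $0\le j\le h$, let $D_j(t)$ be the set of edges that lie on every $s$--$t$ walk of excess at most $j$.
These edges lie on $\pi(s,t)$, and we order them along it.
We have $e\in D_j(t)$ if and only if $d_e(s,t)>\dist(s,t)+j$.
By binary search on $j$, it therefore suffices to support membership tests in these sets.

We claim that
\begin{equation}\label{eq:chain}
\text{if $(x,y)\in D_j(t)$, then the edges of $D_j(t)$ before $(x,y)$ are exactly those of $D_j(x)$.}
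\end{equation}
Every $s$--$t$ walk of excess at most $j$ has a prefix that ends at $x$, and this prefix has excess at most $j$.
Hence $D_j(x)\subseteq D_j(t)$.
Conversely, suppose an $s$--$x$ walk of excess at most $j$ avoids an edge of $\pi(s,x)$.
Appending $\pi(x,t)$ gives an $s$--$t$ walk of the same excess that still avoids this edge.
This proves~\eqref{eq:chain}.

For each $j$ and $t$, we store $|D_j(t)|$ and, if the set is nonempty, its last edge $(x,y)$ and a pointer to $x$.
By~\eqref{eq:chain}, following the pointers lists $D_j(t)$ backwards.
We also store pointers that jump $2,4,8,\dots$ steps.
We can then access the $i$-th edge of $D_j(t)$, and test membership by binary search on the depth in $T_s$, in $\Ot(1)$ time.

We compute the sets in increasing order of $j$ and, for equal $j$, of $\dist(s,t)$.
We have $D_j(s)=\emptyset$.
Let $t\ne s$ have parent $p$ in $T_s$.
Grouping the walks by their last edge, and noting that $(p,t)$ is the only edge of $\pi(s,t)$ entering $t$, gives
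\[
D_j(t)=\bigl(D_j(p)\cup\{(p,t)\}\bigr)\ \cap\bigcap_{\substack{(y,t)\in E,\ y\ne p\\ c(y,t)\le j}}D_{j-c(y,t)}(y).
\]
All sets on the right are already known, since $c(y,t)=0$ implies $\dist(s,y)<\dist(s,t)$.
In the list $D_j(p)\cup\{(p,t)\}$, the edges before any edge $(x,y)$ are those of $D_j(x)$.
So by~\eqref{eq:chain}, $D_j(t)$ is a prefix of this list.
A binary search finds its last edge with $O(\log n)$ membership tests per edge entering $t$.
This takes $\Ot(m)$ time for each $j$.
\end{proof}

\subsection{Few Possible Failures}

The next lemma adapts the DSO of Bernstein and Karger~\cite{BK09}.
The intervals, the bottleneck edges, and the search for them are theirs.
Our change is to measure the position on a path by counting only the edges that may fail.

\begin{lemma}\label{lem:few}
For a directed graph and a set $F\subseteq E$, we can build deterministically in $\Ot((\sigma+|F|)m)$ time a data structure of size $\Ot((\sigma+|F|)n)$ that returns $d_e(s,t)$ in $\Ot(1)$ time for all $s\in S$, $t\in V$, and $e\in F$.
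\end{lemma}

\begin{proof}
Assume $F\ne\emptyset$, and call its edges \emph{marked}.
The marked edges of each $T_s$ form a forest, in which the parent of an edge is the nearest marked edge above it.
Apply Lemma~\ref{lem:hit} to the union of these forests with $U=F$.
For $0\le k\le\log|F|$, this gives a set $F_k$ of $\Ot(|F|/2^k)$ edges that contains one of any $2^k$ successive marked edges of any path $\pi(s,t)$, $s\in S$.
By taking unions, we may assume $F=F_0\supseteq F_1\supseteq\cdots$.

\smallskip\noindent\emph{Tables.}
For each $k$ and each edge $(a,b)\in F_k$, we store
\begin{itemize}
\item $d_e(a,t)$, for all $t\in V$ and the first $2^{k+1}$ marked edges $e$ of $\pi(a,t)$, and
\item $d_e(x,b)$, for all $x\in V$ and the last $2^{k+1}$ marked edges $e$ of $\pi(x,b)$.
\end{itemize}
The values for one path form an array, which we equip with a segment tree for range maximum queries.

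We compute the first table as in~\cite{DTCR08}.
The failure of $e\in T_a$ affects only the subtree below $e$.
Initialize each vertex $t$ of this subtree with the minimum of $\dist(a,y)+1$ over the edges $(y,t)\ne e$ that come from outside it, and run Dijkstra's algorithm on the subgraph induced by the subtree.
For fixed $i$, the edges that are the $i$-th marked edge of their root path have disjoint subtrees, so together they take $\Ot(m)$ time.
The second table is symmetric, using the in-tree of $b$.
The total time is $\sum_k|F_k|2^{k+1}\cdot\Ot(m)=\Ot(|F|m)$, and the total size is $\Ot(|F|n)$.

\smallskip\noindent\emph{Intervals.}
Fix $s$ and $t$, and let $f_1,\dots,f_p$ be the marked edges of $\pi(s,t)$, where $p\ge1$.
Put $\kappa=\lfloor\log p\rfloor$.
For $k\le\kappa$, let $\lambda_k$ and $\rho_k$ be the first and the last index $i$ with $f_i\in F_k$.
Then $\lambda_k\le2^k$, $\rho_k>p-2^k$, and
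\[
1=\lambda_0\le\dots\le\lambda_\kappa\le\rho_\kappa\le\dots\le\rho_0=p.
\]
Consecutive terms define $O(\log n)$ \emph{intervals} $I=\{f_i,\dots,f_j\}$ of $t$, which cover $f_1,\dots,f_p$.
For each interval there is a $k$ with $f_i,f_j\in F_k$ and $|I|\le2^{k+1}$.
One traversal of $T_s$ finds the intervals of all $t$, and the index of each marked edge, in $\Ot(n)$ time.
Jump pointers in the forest of marked edges recover an edge from its index.

Fix an interval $I$.
Let $a$ be the tail of its first edge and $b$ the head of its last edge.
For $e\in I$, the tables provide
\[
\alpha(e)=\dist(s,a)+d_e(a,t),\qquad \beta(e)=d_e(s,b)+\dist(b,t).
\]
Both are at least $d_e(s,t)$.
Suppose an $s$--$t$ walk $W$ in $G\setminus e$ uses an edge of $\pi(a,b)$ that precedes $e$.
Replacing the part of $W$ before that edge by a prefix of $\pi(s,t)$ shows that $\alpha(e)\le|W|$.
Symmetrically, if $W$ uses an edge of $\pi(a,b)$ that follows $e$, then $\beta(e)\le|W|$.
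Hence $d_e(s,t)=\min\{\alpha(e),\beta(e),\omega\}$, where $\omega$ is the $s$--$t$ distance after all edges of $\pi(a,b)$ are deleted.

Let $\gamma(t,I)=\max_{e\in I}d_e(s,t)$.
Since $\omega$ does not depend on $e$, this maximum is attained by any edge $e^*\in I$ that maximizes $\min\{\alpha,\beta\}$.
Since $d_e(s,t)\le\gamma(t,I)\le\omega$, we also have
\begin{equation}\label{eq:bottleneck}
d_e(s,t)=\min\{\alpha(e),\ \beta(e),\ \gamma(t,I)\}\qquad\text{for all }e\in I.
\end{equation}
This answers the queries with $e\in\pi(s,t)$, and the others have answer $\dist(s,t)$.
It remains to compute $\gamma$.

\smallskip\noindent\emph{Finding $e^*$.}
Start with the range $I$.
Split the current range into an earlier and a later half, and record an edge $f$ that maximizes $\alpha$ on the later half.
If $\alpha(f)\le\beta(f)$, no edge of the later half has a larger value of $\min\{\alpha,\beta\}$ than $f$, and we continue with the earlier half.
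If $\beta(f)<\alpha(f)$, the walk that realizes $\beta(f)$ uses no edge of $\pi(a,b)$ preceding $f$, by the argument above.
So every edge $e$ of the earlier half has $\beta(e)\le\beta(f)=\min\{\alpha(f),\beta(f)\}$, and we continue with the later half.
When one edge remains, we record it too.
The best recorded edge serves as $e^*$, and it is found in $\Ot(1)$ time.

\smallskip\noindent\emph{Computing $\gamma$.}
For each $t$ and each of its intervals $I$, with the edge $e^*$ just found,
\[
\gamma(t,I)=1+\min_{(y,t)\in E\setminus\{e^*\}}d_{e^*}(s,y).
\]
If $(y,e^*)$ is not a state, then $d_{e^*}(s,y)=\dist(s,y)$.
Otherwise $e^*$ lies in an interval $J$ of $y$, and~\eqref{eq:bottleneck} expresses $d_{e^*}(s,y)$ as the minimum of a known number and $\gamma(y,J)$.
For fixed $s$, these are the shortest-path equations of a graph with a super source, one vertex per pair $(t,I)$, and $\Ot(m)$ edges of positive weight.
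Such equations have a unique solution in $\mathbb N\cup\{\infty\}$, and Dijkstra's algorithm finds it in $\Ot(m)$ time.
We store $\Ot(n)$ values per source.
\end{proof}

\subsection{Large Increases in Distance}

From now on in this section, $G$ is undirected.
We may assume that it is connected: otherwise, join its components by new bridges, and answer $\infty$ for vertices in different original components.
To apply Lemmas~\ref{lem:small} and~\ref{lem:few}, replace each edge by two opposite arcs.
If $u$ is the parent of $v$ in $T_s$, deleting the edge $\{u,v\}$ and deleting only the arc $(u,v)$ give the same distances from $s$.
The reason is that $u$ stays closer to $s$ than $v$, so no shortest path uses $(v,u)$.

Call an edge $e=\{u,v\}$ \emph{critical} if it is not a bridge and, for some $s\in S$, the vertex $u$ is the parent of $v$ in $T_s$ and $d_e(s,v)>\dist(s,v)+h$.
A cycle of length $\ell$ through $e$ gives $d_e(s,v)\le\dist(s,u)+\ell-1$.
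Hence every cycle through a critical edge has length greater than $h$.

We choose a set $F$ of \emph{representatives} greedily.
While some critical edge $f$ has no representative, add $f$ to $F$.
Make it the representative of itself and of every still unrepresented critical edge that is a bridge of $G\setminus f$.
By construction, deleting one or two edges of $F$ never disconnects $G$.

\begin{lemma}\label{lem:classes}
$|F|\le3K+3$.
\end{lemma}

\begin{proof}
Let $N$ be the number of components of $G\setminus F$.
If $N\ge2$, at least three edges of $F$ leave each component.
So in all cases $N\le1+2|F|/3$.
Let $H$ consist of $F$ and a spanning forest of $G\setminus F$.
Then $H$ has $n-N+|F|$ edges.
Each of its cycles contains a critical edge, and so has length greater than $h$.

We use the standard argument that such a graph has at most $(1+\eta)n$ edges; see~\cite{AHL02} for sharper bounds.
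Let $C_i$ be the ball of radius $i$ around some vertex of $H$.
By~\eqref{eq:growth}, some $i<h/3$ satisfies $|C_{i+1}|\le(1+\eta)|C_i|$.
The ball $C_{i+1}$ induces a tree, since otherwise it would contain a cycle of length at most $2h/3+1\le h$.
Thus deleting $C_i$ removes at most $(1+\eta)|C_i|$ edges.
Repeating this in the remaining graph proves the edge bound.

It follows that $|F|/3-1\le|F|-N\le\eta n\le K$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $e$ be a critical edge with representative $f\ne e$.
Then $G\setminus\{e,f\}$ has two components, and both $e$ and $f$ join them.
Write $f=\{x,y\}$, where $x$ is in the component of $s$.
Then
\[
d_e(s,t)=\begin{cases}
d_f(s,t)&\text{if $t$ is in the component of $s$,}\\
d_f(x,s)+1+d_f(y,t)&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
The edge $e$ is a bridge of the connected graph $G\setminus f$ but not of $G$, which gives the first claim.
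In each of $G\setminus e$ and $G\setminus f$, a single edge joins the two components.
So in both graphs, a shortest path between two vertices of one component stays inside that component.
In $G\setminus e$, a path between the components crosses $f$ exactly once.
Both cases follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undirected}]
Build the structure of Lemma~\ref{lem:small} for every source.
This takes $\Ot(\sigma mh)=\Ot(mK)$ time and $\Ot(nK)$ space.
Find the bridges of $G$, and find the critical edges with at most $\sigma n$ queries to these structures.
Choose $F$, using one linear-time bridge computation per representative.
With each edge of each $T_s$, store whether it is a bridge and, if it is critical, its representative.
For each $f=\{x,y\}\in F$, store BFS trees of $G\setminus f$ from $x$ and from $y$, with their distances.
Finally, apply Lemma~\ref{lem:few} to both orientations of the edges of $F$.
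By Lemma~\ref{lem:classes}, the total time is $\Ot(mK)$ and the total size is $\Ot(nK)$.

Consider a query $(s,t,e)$.
If $e\notin\pi(s,t)$, return $\dist(s,t)$.
Otherwise, let $v$ be the endpoint of $e$ farther from $s$.
If $e$ is a bridge, return $\infty$.
If $d_e(s,t)\le\dist(s,t)+h$, Lemma~\ref{lem:small} gives the answer.
In the remaining case, $d_e(s,t)\le d_e(s,v)+\dist(v,t)$ implies $d_e(s,v)>\dist(s,v)+h$.
So $e$ is critical and has a representative $f$.
If $f=e$, use Lemma~\ref{lem:few}.
If $f\ne e$, use Lemma~\ref{lem:cut}, where $d_f(s,t)$ comes from Lemma~\ref{lem:few} and the other terms are stored.
As a bridge of $G\setminus f$, the edge $e$ lies in the stored BFS trees of this graph, so an ancestor test tells on which side of $e$ a vertex lies.
Every step takes $\Ot(1)$ time.

For MSRP, make one query per output entry.
\end{proof}

\section{Conditional Lower Bound}

Both reductions below select a row of a matrix by cutting a path that starts at a source, a device familiar from~\cite{PP13,VWW18,GJM20}.
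The first is essentially that of~\cite{GJM20} and gives each row its own delay path.
The second shares the delay paths among all rows.
This needs directed edges, and it allows many more rows.

\begin{lemma}\label{lem:reduction}
Let $n\le m\le n^2$ and $b=\lceil m/n\rceil$.
The Boolean product of an $a\times b$ matrix $A$ and a $b\times n$ matrix $B$ can be computed with $an$ DSO queries on a graph with $O(n)$ vertices, $O(m)$ edges, and at most $\sigma$ sources, constructed in $O(m)$ time, in each of the following cases:
\begin{enumerate}
\item $a=\sigma\lceil\sqrt{n/\sigma}\rceil$, and the graph is undirected or directed acyclic, as we choose;
\item $a=\min\{\sigma,b\}\cdot\lceil n/b\rceil$, and the graph is directed acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case, write $a=g\ell$, where $g$ and $\ell$ are the two displayed factors.
Note that $a=O(n)$.
Create $g$ sources, and for each source $s$ a path $s=p_{s,1},p_{s,2},\dots,p_{s,\ell+1}$.
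Index the rows of $A$ by the pairs $(s,i)$ with $1\le i\le\ell$, and put $e_{s,i}=(p_{s,i},p_{s,i+1})$.
Create terminals $t_1,\dots,t_n$.
We read the entry $(AB)[(s,i),j]$ from the query $(s,t_j,e_{s,i})$.

(1) Attach to each $p_{s,i}$ with $i\le\ell$ a new path of $2(\ell-i)+1$ edges, ending at a vertex $r_{s,i}$.
Create vertices $q_1,\dots,q_b$.
Add the edge $(r_{s,i},q_k)$ if $A[(s,i),k]=1$, and the edge $(q_k,t_j)$ if $B[k,j]=1$.
There are $O(g\ell^2+n)=O(n)$ vertices and $O(bn)=O(m)$ edges.
After $e_{s,i}$ fails, every $s$--$t_j$ path first takes $2\ell-i'$ edges to reach some $r_{s,i'}$ with $i'\le i$, and then needs at least two more.
So the distance is $2\ell-i+2$ if and only if the entry is $1$.
This holds with or without the edge directions.

(2) For each $k\le b$, create a directed path $q_{k,1},\dots,q_{k,2\ell}$.
Add the edge $(p_{s,i},q_{k,2i})$ if $A[(s,i),k]=1$, and the edge $(q_{k,2\ell},t_j)$ if $B[k,j]=1$.
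There are $O(b\ell+n)=O(n)$ vertices and $O(bn)=O(m)$ edges.
An $s$--$t_j$ path that leaves the source path at $p_{s,i'}$ has length
\[
(i'-1)+1+(2\ell-2i')+1=2\ell-i'+1,
\]
and such a path exists if and only if $(AB)[(s,i'),j]=1$.
After $e_{s,i}$ fails, only $i'\le i$ is possible.
So the distance is $2\ell-i+1$ if and only if the entry is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $\varepsilon\le\min\{\mu,1/2\}$.
The quantity $abn$ is $\Theta(m\sqrt{\sigma n})$ in case~(1) of Lemma~\ref{lem:reduction}, and $\Theta(\min\{mn,\sigma n^2\})$ in case~(2).
For undirected graphs, use case~(1).
For directed graphs, use the case with the larger $a$.
Since $m\sqrt{\sigma n}\le mn$, we have $abn=\Theta(\tau)$ either way.
Moreover, $m\le\tau/\sqrt n$.

Suppose a DSO as in the theorem can be built in $O(\tau/n^\varepsilon)$ time.
Its query time is $O(b/n^\varepsilon)$.
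Constructing the graph, building the DSO, and making $an$ queries then multiplies an $a\times b$ matrix by a $b\times n$ matrix in $O(abn/n^\varepsilon)$ time.
An $n\times n$ product splits into $O(n^2/(ab))$ such products, and so takes $O(n^{3-\varepsilon})$ time.
This contradicts the conjecture.
If the DSO has bounded error probability, take the majority over $O(\log n)$ independent copies.
\end{proof}

\section{Concluding Remarks}

We have shown that directed MSRP can be solved in $\Ot(m\sqrt{\sigma n}+\sigma n^2)$ time without randomness.
We have also seen that the second term has different causes in the two settings.
In undirected graphs it is only the cost of writing the output.
In directed graphs, under the combinatorial BMM conjecture, $\min\{mn,\sigma n^2\}$ time is needed even to prepare for fast queries.
We leave two questions open.
\begin{itemize}
\item \textbf{Slower queries in directed graphs.}
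Theorem~\ref{thm:lower} concerns query times polynomially smaller than the average degree.
What is the best query time of a directed multiple source DSO built in $\Ot(m\sqrt{\sigma n})$ time?
\item \textbf{Vertex failures in undirected graphs.}
Lemmas~\ref{lem:classes} and~\ref{lem:cut} use the structure of $2$-edge cuts.
Does Theorem~\ref{thm:undirected} also hold for vertex failures?
\end{itemize}

\end{document}
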